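\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}{Definition}[section]
\newcommand{\PII}{$\mathrm{P}_{\mathrm{II}}$}
\newcommand{\N}{\mathcal N}
\newcommand{\Y}{\mathcal Y}
\newcommand{\hP}{\widehat P}
\newcommand{\hE}{\widehat E}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\quod}{\hfill$\square$\medskip}
\newcommand{\remarks}[1]{\noindent\textbf{Remarks:}\begin{enumerate}#1\end{enumerate}}

\title{The Second Painlev\'e Equation in the Large-Parameter Limit:\\ Global Asymptotic Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
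We study $y''=2y^3+xy+\alpha$ as $\alpha\to\infty$ in any complex direction. For an open set of scaled initial data of full measure, we prove that one modulated elliptic function approximates the solution with error $O\bigl(|\alpha|^{-1}\ln(2+|x|\,|\alpha|^{-2/3})\bigr)$, uniformly for $x\in\mathbb C$. The error is measured in a chordal metric, so poles need not be removed. For the remaining nondegenerate data, the same formula holds until the modulated curve comes close to degeneration. We deduce that the unmodulated elliptic function is valid precisely on disks of radius $o(|\alpha|^{1/6})$ about the initial point.
\end{abstract}

\section{Introduction}
Elliptic functions have served as models for the Painlev\'e transcendents since the work of Boutroux \cite{bou}. When the independent variable is large, their modulus drifts slowly, and this modulation is well understood \cite{jk,nov,kit}. Less has been proved when a parameter is large. We consider the second Painlev\'e equation \PII,
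\begin{equation}
y''=2y^3+xy+\alpha ,\label{P2}
\end{equation}
as $\alpha\to\infty$.

Joshi \cite{joshi} proved that the solution with general initial data is close to a fixed elliptic function near the initial point. Beyond that range the elliptic function must be modulated. The modulation equations say that the real parts of the action integrals are constant. They go back to Krichever, and were studied for scaling limits by Vereshchagin; see the account in \cite{kap01}. In that paper Kapaev derived them by isomonodromy for arbitrary values of the constants, showed that they persist until the curve degenerates, and discussed their solvability. For \PII\ he had earlier obtained the leading terms and connection formulae as $\Re\alpha\to\infty$ when the constants vanish \cite{kap94}. Other asymptotic constructions are given in \cite{kt,kis}.

Error estimates on the scale $x\asymp\alpha^{2/3}$ are known for special solutions: the rational solutions \cite{bm1,bm2,bb} (see also \cite{bcg}) and the generalized Hastings--McLeod solutions \cite{sb}. These have large pole-free regions, and need different formulae in different parts of the plane.

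Here we solve the general initial value problem asymptotically, phase included. Our error bound is uniform in $x$, in $\alpha$ and in the data, and it remains valid at poles and near degenerate curves. To our knowledge, no such estimate has been proved before.

Unlike \cite{joshi}, we use the associated linear equation, though only as a source of first integrals. These are the cross-ratios attached to a WKB triangulation by Gaiotto, Moore and Neitzke \cite{gmn}. Their asymptotics for a fixed curve, and the relation of the subleading term to the Abel map, were worked out for the first Painlev\'e equation by Bridgeland and Masoero \cite{brm}; see \cite{bdm} for the related geometry of \PII. We also use the strip decompositions of \cite{bs}, and a corrected energy familiar from proofs of the Painlev\'e property \cite{gls}. The main work is to make the estimates independent of the curve, and to show that a bounded number of triangulations suffices however far $x$ travels.

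\subsection{Asymptotic Regions}
The substitution $y=\alpha^{1/3}w$, $z=\alpha^{1/3}x$ gives
\begin{equation}
w''=2w^3+1+\frac z\alpha\,w .\label{aP2}
\end{equation}
Three regions are distinguished in \cite{joshi}, according as $z/\alpha$ is small, of order one, or large. Theorem 2.1 of that paper concerns a disk $|z-z_0|\le B$ in the first region, with neighbourhoods of poles and stationary points removed. Its hypotheses force $B=O(|\alpha|^{5/19})$. Our formula covers all three regions at once for generic data, and its error tends to zero as long as $\ln(2+|z|)=o(|\alpha|)$.

\subsection{Main Results}
In Section 2 we construct a modulated elliptic function from the initial data. Its natural independent variable is a pair of real phases, which ranges over a convex polygon with at most three sides. For generic data the polygon is the whole plane, and it is mapped diffeomorphically onto the $x$-plane. Theorem \ref{main} bounds the error, with constants that do not depend on $\alpha$.

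In Section 3 we take limits. Theorem \ref{large} gives the global estimate stated in the abstract. It also gives the error $O(1/\alpha)$ on a disk $|z-z_0|\le c|\alpha|$ for all nondegenerate data. Theorem \ref{frozen} shows that the exact range of the unmodulated approximation is $|z-z_0|\ll|\alpha|^{1/2}$. Nearly degenerate data and large energies are treated last. Appendix A contains the estimates of elliptic integrals.

\subsection{Notation}
We fix a number $m\in(0,1]$. In Section 2 and Appendix A, the positive constants $C$, $c$, $N_0$, and those implied by $O$, depend only on $m$. The values of $C$ and $c$ may change from line to line, and $N_0$ is taken sufficiently large. We write $f\asymp g$ if $cg\le f\le Cg$. The chordal distance is
\[\sigma(a,b)=|a-b|\,(1+|a|^2)^{-1/2}(1+|b|^2)^{-1/2}.\]
We use throughout that solutions of \PII\ are meromorphic in $\mathbb C$ \cite{gls}.

\section{Generic Global Asymptotic Estimates}
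We first define the approximation. We then find quantities that are nearly conserved by \PII, and use them to bound the error.

\subsection{Elliptic Functions}
Suppose that
\[P(\la)=\la^4+x\la^2+2\alpha\la+E\]
has simple roots. For $n=2,3,4$ let $\delta_n$ be the least diameter of a set of $n$ roots, and put
\[
\nu=(\delta_3\delta_4)^{1/2},\qquad \N=\delta_2^2\,\nu,\qquad L=1+\ln(\delta_3/\delta_2).
\]
The large parameter will be $\N$. Choose a root $e_*$ in a triple of diameter $\delta_3$, and define
\[
\br\la=(\delta_3^2+|\la-e_*|^2)^{1/2},\qquad
\chi(\la,\la')=\frac{\delta_3|\la-\la'|}{\br\la\br{\la'}} .
\]
Thus $\chi$ is the chordal distance in the variable $(\la-e_*)/\delta_3$. Any two triples share a root, so another choice of $e_*$ changes $\chi$ by a bounded factor.

Let $\Sigma$ be the affine curve $\mu^2=P(\la)$. For a cycle $\gamma$ on $\Sigma$ put
\[
Z_\gamma=\oint_\gamma\mu\,d\la,\qquad \om_\gamma=\oint_\gamma\frac{d\la}\mu=2\,\partial_EZ_\gamma .
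\]
An arc joining two roots lifts to a cycle. Cycles are carried along by continuity when $P$ varies.

Take two simple arcs that join roots and meet only at one common end. Let $e_0$ be the root lying on neither. Number their cycles $\gamma_1,\gamma_2$ so that $\Im(\om_2/\om_1)>0$. Let $Y(u)$ be the nonconstant solution of $Y'^2=P(Y)$ with $Y(0)=e_0$, and write
\[
\Y(\varphi;P)=Y(\varphi_2\om_1-\varphi_1\om_2),\qquad \varphi\in\mathbb R^2/\mathbb Z^2 .
\]
The function $Y^2$ is a constant plus the sum of two translates of $\wp$. Since $\partial_xZ_\gamma=\frac12\oint_\gamma Y^2du$, Legendre's relation gives, for fixed $\alpha$,
\begin{equation}
\om_1\,dZ_2-\om_2\,dZ_1=2\pi i\,dx .\label{leg}
\end{equation}

The \emph{flat metric} is $|P|^{1/2}|d\la|$. A \emph{trajectory of direction $\vartheta$} is a maximal root-free curve along which $e^{-i\vartheta}\mu\,d\la$ is real. It is a \emph{saddle connection} if both its ends are roots, and \emph{vertical} if $\vartheta=\pi/2$. We use the following facts; see \cite[\S\S14, 16]{str} for (F1) and \cite[\S\S3--4]{bs} for (F2) and (F3).
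\begin{itemize}
\item[(F1)] A saddle connection is a shortest path between its ends. A trajectory meets an arc transverse to its foliation at most once.
\item[(F2)] The set of $(x,\alpha,E)$ for which the roots are simple and there is no saddle connection of direction $\vartheta$ is open. Call its components \emph{chambers}. In a chamber, the trajectories issuing from the roots cut the plane into six half-planes and three strips. Each edge of a strip contains one root, and a saddle connection inside the strip joins these two roots. The three connections form a tree. Their cycles, the \emph{strip cycles}, are a basis of $H_1(\Sigma,\mathbb Z)$.

Trajectories tend to infinity along the six rays $\arg\la=(\vartheta+n\pi)/3$. One trajectory from each of the nine regions gives a triangulation of the hexagon with these rays as vertices. It has one root in each triangle, and depends only on the chamber.
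\item[(F3)] Orient the strip cycles so that $\Im(e^{-i\vartheta}Z_j)>0$. This number is twice the width of the $j$th strip. The map $(Z_1,Z_2,Z_3)$ is a biholomorphism of the chamber onto the product of the three half-planes $\Im(e^{-i\vartheta}Z_j)>0$.
\end{itemize}
(Our normalization of $P$ amounts to labelling the six rays.) We also need a consequence.
\begin{itemize}
\item[(F4)] In a chamber, the cycle of every saddle connection is, up to sign, the sum of a nonempty subset of the strip cycles.
\end{itemize}
Indeed, a saddle connection cannot enter a half-plane, since it would never leave. By (F1) it crosses each strip at most once. So for one orientation, $\Im(e^{-i\vartheta}Z_\gamma)$ is the sum of $\Im(e^{-i\vartheta}Z_j)$ over the strips crossed. This identity persists under small changes of $P$, and (F3) gives (F4).

Saddle connections occur in only countably many directions, so every $P$ with simple roots lies in some chamber. By (F4) they then occur in at most seven directions modulo $\pi$.

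\subsection{Modulation}
\begin{defn}
Let $y$ solve \PII. A \emph{state} consists of a point $x$ that is not a pole, and a point $b\in\mathbb C\cup\{\infty\}$ different from $y=y(x)$. Put
\[
\beta=\frac1{2(y-b)},\qquad p=y'+\beta,\qquad E_b=p^2-y^4-xy^2-2\alpha y .
\]
The quartic of the state is $P$ with $E=E_b$. The state is called \emph{appropriate} if this quartic has simple roots, $\N\ge N_0$ and $\chi(y,b)\ge m$.
\end{defn}
The usual energy is $E_\infty$, and $E_\infty'=-y^2$. At a pole $a$ we have $y=\pm(x-a)^{-1}+O(x-a)$, so $E_\infty$ has a simple pole with residue $1$. Hence for finite $b$ the function
\[E_b=E_\infty+\frac{y'}{y-b}+\beta^2\]
is holomorphic wherever $y\ne b$, poles included.

For a state we have $p^2=P(y)$. Define
\begin{equation}
R(\la)=-2p\beta-\frac p{\la-y}=-\frac{p}{\la-y}\cdot\frac{\la-b}{y-b},\qquad
\Omega=\Bigl(\frac R{2\mu}+\frac1{2(\la-y)}\Bigr)d\la .\label{Om}
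\end{equation}
The differential $\Omega$ has three poles, all simple. The residue is $1$ at $(y,-p)$, and $-1/2$ at each point at infinity. Therefore
\[\Phi_\gamma=Z_\gamma+\oint_\gamma\Omega\]
is a homomorphism from $H_1(\Sigma,\mathbb Z)$ to $\mathbb C/2\pi i\mathbb Z$. There is a unique $k\in\mathbb C$ for which $\Omega-k\,d\la/\mu$ has imaginary periods. We define $\varphi\in\mathbb R^2/\mathbb Z^2$ by
\begin{equation}
\Phi_j=Z_j+k\om_j-2\pi i\varphi_j,\qquad j=1,2.\label{Phi}
\end{equation}
Lemma \ref{A3} shows that $y=\Y(\varphi;P)$ and $|k|\le C\nu$ at an appropriate state.

Now fix an appropriate initial state, with quantities $x_0$, $P_0$, $k_0$, and put
\[\hP_0=P_0+2k_0 .\]
By Lemma \ref{A1}(c), its roots are simple, and its $\delta_n$ and $\chi$ are comparable to those of $P_0$.

For all small $\varepsilon>0$, $\hP_0$ lies in a chamber of direction $\pi/2-\varepsilon$. Its strip cycles $\gamma_1,\gamma_2,\gamma_3$ do not depend on $\varepsilon$, because a rotation of $\la$ turns a change of $\varepsilon$ into a motion within a chamber. Their periods $Z_j$ lie in
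\[\mathcal H=\{Z:\Re Z<0\}\cup\{it:t>0\}.\]
Number them so that $\gamma_1,\gamma_2$ are as in Section 2.1. Let $\varphi^0$ be the value of $\varphi$ at the initial state for these cycles.

Write $\gamma_3=n_1\gamma_1+n_2\gamma_2\pm\gamma_\infty$, where $\gamma_\infty$ is a large circle with $Z_{\gamma_\infty}=2\pi i\alpha$. Up to sign the $n_j$ are intersection numbers of strip cycles, so $|n_j|\le1$. For $\theta\in\mathbb R^2$ put $\theta_3=n_1\theta_1+n_2\theta_2$. The modulation equations are
\begin{equation}
Z_j(\hP_\theta)=Z_j(\theta):=Z_j(\hP_0)+2\pi i\theta_j,\qquad j=1,2,3.\label{mod}
\end{equation}

\begin{defn}
The \emph{$\theta$-domain} is $\Theta=\{\theta: Z_j(\theta)\in\mathcal H,\ j=1,2,3\}$. The \emph{gap} $M(\theta)$ is the least of $M_1,M_2,M_3$, where $M_j=|\Re Z_j|$ if this is not zero, and $M_j=|Z_j(\theta)|$ otherwise. A quartic with simple roots is called \emph{generic} if it has no vertical saddle connection.
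\end{defn}
The set $\Theta$ contains $0$, and is the intersection of at most three open half-planes.

\begin{lemma}\label{modlem}
\begin{enumerate}
\item[(a)] Equations (\ref{mod}) define a real-analytic family $\hP_\theta$, $\theta\in\Theta$, with simple roots and coefficients $(x(\theta),\alpha,\hE(\theta))$. It satisfies $\N(\hP_\theta)\ge cM(\theta)$ and
\begin{equation}
dx=\om_1\,d\theta_2-\om_2\,d\theta_1,\qquad |d\theta|\le C\nu\,|dx| .\label{dx}
\end{equation}
\item[(b)] There is a disk in $\Theta$, centred at $0$, on which $\N\ge c\,\N(P_0)$ and $\delta_4\asymp\delta_4(P_0)$. The map $x(\theta)$ has an inverse branch from $|x-x_0|\le c\,\N(P_0)/\delta_4(P_0)$ into this disk, with $\theta(x_0)=0$.
\item[(c)] If $\hP_0$ is generic, then $\Theta=\mathbb R^2$, the gap is constant, and $\theta\mapsto x(\theta)$ is a diffeomorphism onto $\mathbb C$. Moreover, $\delta_4(\hP_\theta)^2\le C(\delta_4(P_0)^2+|x-x_0|)$.
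\end{enumerate}
\end{lemma}
\pf (a) On a compact convex subset of $\Theta$ containing $0$, the $Z_j(\theta)$ lie in the half-plane of (F3) with $\vartheta=\pi/2-\varepsilon$, for all small $\varepsilon$. So (F3) defines $\hP_\theta$ there. The definitions agree, because the periods are local coordinates. The parameter $\alpha$ is constant because $Z_{\gamma_\infty}$ is.

The least flat distance between roots is attained on a saddle connection. By (F4) it is at least $M/2$, so $\N\ge cM$ by Lemma \ref{A1}(b). The identity in (\ref{dx}) is (\ref{leg}). It gives $|d\theta_j|\le|\om_j|\,|dx|/\mathcal A$, where $\mathcal A$ is the area of a period cell. Lemmas \ref{A2}(a) and \ref{A3}(a) give $|\om_j|/\mathcal A\le C\nu$.

(b) Choose a direction at an angle of at least $1/8$ from every saddle connection of $\hP_0$. Its strips have width at least $c\,\N(P_0)$, and by (F4) their periods change by $O(|\theta|)$. By (F3) the strips persist, with half that width, for $|\theta|\le c\,\N(P_0)$. Every path between distinct roots crosses a strip, which bounds $\N$ below. On this disk the $Z_j(\theta)$ change by small relative amounts. Hence it lies in $\Theta$, and Lemma \ref{A2}(c) controls $\delta_4$. Since $\nu\le\delta_4$, (\ref{dx}) lets us lift the radii of the stated $x$-disk.

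(c) Now no $\Re Z_j$ vanishes, so $\Theta=\mathbb R^2$ and $M$ is constant. Let $\|Z\|=\max_j|Z_j|\asymp\delta_4^3$. By (\ref{dx}), $\bigl|d\|Z\|^{2/3}\bigr|\le C|dx|$. Thus the lift of a path of finite length stays bounded and has finite length. The local diffeomorphism $x(\theta)$ is therefore a covering of $\mathbb C$, and so a diffeomorphism. Integration along $[x_0,x]$ gives the bound on $\delta_4$. \quod

\subsection{Nearly Conserved Quantities}
\begin{defn}
A \emph{chart} is a chamber whose direction satisfies $|\vartheta|\le1$. A quartic in a chart is called \emph{$\kappa$-transverse} if $\Im(e^{-i\vartheta}Z_\gamma)\ge\kappa|Z_\gamma|$ for its three strip cycles $\gamma$.
\end{defn}

\begin{lemma}\label{wkb}
For each strip cycle $\gamma$ of each chart there is a first integral $X_\gamma$ of \PII\ such that
\[X_\gamma=-\exp\bigl(\Phi_\gamma+O(1/\N)\bigr)\]
at every appropriate state whose quartic is $\frac1{40}$-transverse in that chart. Moreover, every $\frac1{40}$-transverse quartic satisfies $|\partial_E\om_\gamma|\le C/(\nu^2\N)$.
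\end{lemma}
\pf \emph{Step 1: the first integrals.} When $y$ solves \PII, the equations
\begin{gather*}
\psi_{\la\la}=Q\psi,\qquad \psi_x=A\psi_\la-\tfrac12A_\la\psi,\qquad A=\frac1{2(\la-y)},\\
Q=\la^4+x\la^2+2\alpha\la+E_\infty-\frac{y'}{\la-y}+\frac3{4(\la-y)^2}
\end{gather*}
are compatible \cite{oka,kt}. The singularity $\la=y$ has exponents $-\frac12,\frac32$ and no logarithm. So $f=(\la-y)^{1/2}\psi$ is entire in $\la$, and the bracket $[f,g]=(fg_\la-f_\la g)/(\la-y)$ of two such functions is independent of $\la$.

In each sector $|\arg\la-n\pi/3|<\pi/6$ the first equation has a decaying solution. It is unique up to a factor, and may be taken locally holomorphic in $x$. The operator $\partial_x-A\partial_\la+\frac12A_\la$ maps it to a decaying solution, so it can be normalized to satisfy the second equation too. All brackets of these six solutions are then locally constant in $x$. Since the complement of the poles is connected, their cross-ratios are first integrals.

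\emph{Step 2: the paths.} Let $\mathcal F$ consist of the four roots and $y$, and let $r(\la)$ be the Euclidean distance to $\mathcal F$. Each strip has width at least $c\N$. Of the two trajectories that trisect it, one is at flat distance at least $c\N$ from $\mathcal F$. Choose such a trajectory in each strip, and likewise in each half-plane. On each of them, Lemma \ref{A2}(b) gives
\begin{equation}
r|P|^{1/2}\ge c\N,\qquad \int\frac{|d\la|}{r^2|P|^{1/2}}\le\frac C\N .\label{paths}
\end{equation}
The trajectory in the strip of $\gamma$ is the diagonal of a quadrilateral of the triangulation. This quadrilateral contains the saddle connection of $\gamma$ and no other root. Join its consecutive sides by short arcs near infinity. With a suitable branch of $\mu$, the resulting closed curve $\Gamma$ represents $\gamma$.

By Lemma \ref{A1}(a), $|P|\ge\nu^2r^2/4$. So (\ref{paths}) gives the stated bound for $\partial_E\om_\gamma=-\frac12\oint_\Gamma\mu^{-3}d\la$. This bound needs no state, since $y$ may be omitted from $\mathcal F$.

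\emph{Step 3: the Liouville--Green estimate.} Substituting $y'=p-\beta$ gives
\[
Q=P+R+T,\qquad T=\beta^2+\frac\beta{\la-y}+\frac3{4(\la-y)^2}.
\]
Put $S=\mu+R/(2\mu)$. By Lemma \ref{A1}(d) and (\ref{paths}), $|R/P|\le C/\N$ on the disk of radius $r/2$ about any point of a chosen trajectory. So $S$ varies by a bounded factor on that disk, and Cauchy's estimate gives $|S^{1/2}(S^{-1/2})_{\la\la}|\le C/r^2$. Also $|\beta|\le1/(2m\delta_3)$. Hence
\[
V:=Q-S^2-S^{1/2}(S^{-1/2})_{\la\la}=O(r^{-2}+\delta_3^{-2}).
\]
By (\ref{paths}), Lemma \ref{A2}(a) and the inequality $L\le(\delta_3/\delta_2)^2$,
\begin{equation}
\int\Bigl|\frac VS\Bigr|\,|d\la|\le\frac C\N+\frac{CL}{\nu\delta_3^2}\le\frac C\N .\label{var}
\end{equation}

Let $\xi=\int S\,d\la$. Since $\cos\vartheta>1/2$ and $S/\mu=1+O(1/\N)$, the function $\Re\xi$ is monotone along the trajectory and takes all real values. The function $\psi=S^{-1/2}e^\xi(1+h)$ is a solution if
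\[
h(\xi)=\frac12\int_{-\infty}^\xi\bigl(1-e^{2(\xi'-\xi)}\bigr)\frac V{S^2}\,(1+h)\,d\xi' .
\]
The exponential is bounded by $1$. So (\ref{var}) and iteration give a solution for which $h$ and $h_\xi$ are $O(1/\N)$ and vanish at the initial end (compare \cite[Ch.~6]{olv}). The same holds with $-\xi$ in place of $\xi$. These two solutions decay at opposite ends, and their Wronskian is $2+O(1/\N)$.

\emph{Step 4: the cross-ratio.} Continue
\[F_\pm=(\la-y)^{1/2}S^{-1/2}e^{\pm\xi}\]
along $\Gamma$. The functions $F_+$ and $F_-$ decay at alternate vertices. Label the vertices $1,2,3,4$ in order, starting at one where $F_+$ decays. Normalize the decaying solutions $f_1,\dots,f_4$ to be asymptotic to $F_+,F_-,F_+,F_-$ respectively. The normalization is the same along both sides at a vertex, because the two sides end inside the same sector, where the ratio $f_n/F_\pm$ has a limit.

By Step 3, each of $[f_2,f_1]$, $[f_2,f_3]$ and $[f_4,f_3]$ is $2+O(1/\N)$. After a full circuit $S$ has wound once around $0$, so $F_+$ has been multiplied by
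\[-\exp\oint_\Gamma\Bigl(S+\frac1{2(\la-y)}\Bigr)d\la=-e^{\Phi_\gamma}.\]
Thus $-e^{\Phi_\gamma}[f_4,f_1]=2+O(1/\N)$. The cross-ratio
\[X_\gamma=\frac{[f_2,f_1]\,[f_4,f_3]}{[f_2,f_3]\,[f_4,f_1]}\]
has the stated value. By (F2), the sectors entering it depend only on the chart and on $\gamma$. \quod

\subsection{Generic Solutions}
We can now bound the error of the approximation.

\begin{theorem}\label{main}
There are constants $N_0$, $C$, $c$, depending only on $m$, with the following property. Let $\alpha\in\mathbb C$, and let $y$ be a solution of \PII\ with an appropriate initial state. Put
\[
D(\theta)=\chi\bigl(y(x(\theta)),\,\Y(\varphi^0+\theta;\hP_\theta)\bigr),\qquad\theta\in\Theta,
\]
where $\chi$, and $\nu$ and $L$ below, belong to $\hP_\theta$.
\begin{enumerate}
\item[(a)] If $\N(\hP_{t\theta})\ge N\ge N_0$ for $0\le t\le1$, then
\[D(\theta)\le CL/N .\]
Moreover, $|E_b-\hE(\theta)|\le C\nu$ at $x(\theta)$ for every $b$ with $\chi(y,b)\ge m$.
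\item[(b)] On the disk $|x-x_0|\le c\,\N(P_0)/\delta_4(P_0)$, with $\theta(x)$ as in Lemma \ref{modlem}(b),
\[
D\le\frac C{\N(P_0)}\ln\Bigl(2+\frac{\delta_4(P_0)^3}{\N(P_0)}\Bigr).
\]
\item[(c)] If $\hP_0$ is generic with gap $M\ge N_0$, then for every $x\in\mathbb C$,
\[
D\le\frac CM\ln\Bigl(2+\frac{\delta_4(P_0)^3+|x-x_0|^{3/2}}M\Bigr).
\]
\end{enumerate}
\end{theorem}
\pf Since $(\delta_3/\delta_2)^2\le\delta_4^3/\N$, parts (b) and (c) follow from (a) and Lemma \ref{modlem}, after $N_0$ is enlarged.

To prove (a), call $t\in[0,1]$ \emph{regular} if $x(t\theta)$ is not a pole. By (\ref{dx}), all but finitely many $t$ are regular. In this proof $\chi,\nu,L,\hE$ refer to $\hP_{t\theta}$. The lemmas are used with $m$ replaced by a fixed small multiple of itself.

\emph{Step 1: a bounded number of charts.} By (F4), the directions of the saddle connections of $\hP_{t\theta}$ are among the arguments of the seven sums $\sum_{j\in J}Z_j(t\theta)$, $\emptyset\ne J\subset\{1,2,3\}$. Each sum moves along a straight segment in $\mathcal H$. Its argument is therefore monotone, with variation less than $\pi$.

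So $[0,1]$ can be divided, at regular points, into at most $400$ intervals on which every argument varies by at most $1/16$. For each interval there is a $\vartheta\in[-1,1]$ at distance at least $1/8$, modulo $\pi$, from the seven arguments at its left end. Throughout that interval $\hP_{t\theta}$ lies in one chart of direction $\vartheta$, and is $\frac1{20}$-transverse.

Let $|E-\hE|\le\nu\sqrt N$. By Lemmas \ref{A1}(c) and \ref{A2}(d), the quartic with constant term $E$ is $\frac1{40}$-transverse in the same chart, with comparable $\chi,\nu,L,\N$. The strip cycles of the chart are a basis, and they have coordinates $0,\pm1$ in the basis $\gamma_1,\gamma_2,\gamma_3$. Hence the $\gamma_j$ are bounded integer combinations of them. Lemmas \ref{A2}(a) and \ref{wkb} now give
\begin{equation}
|\om_j|\le CL/\nu,\qquad |\partial_E\om_j|\le C/(\nu^2N).\label{omb}
\end{equation}
Since $\mathcal A\ge cL/\nu^2$, Cramer's rule gives
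\begin{equation}
|H|\le C\nu\max_{j=1,2}|\Re(H\om_j)|\qquad\text{for all }H\in\mathbb C.\label{cramer}
\end{equation}

\emph{Step 2: an a priori estimate.} Call a regular $t$ \emph{controlled} if some $b$ satisfies
\[\chi(y,b)\ge m_1,\qquad |E_b-\hE|\le\nu\sqrt N\]
at $x(t\theta)$. Here $m_1$ is a fixed small multiple of $m$. The point $t=0$ is controlled by the initial state. At that state, (\ref{Phi}), (\ref{omb}) and Taylor's formula give
\begin{equation}
\Phi_j=Z_j(\hP_0)-2\pi i\varphi_j^0+O(1/N).\label{cons}
\end{equation}

Suppose that $t$ is regular and that all regular points of $[0,t]$ are controlled. By Lemma \ref{wkb}, $\Phi_j$ changes by $O(1/N)$ across each interval of Step 1. There are at most $400$ intervals, so (\ref{cons}) also holds at $t$.

Let $k,\varphi,\om_j$ belong to the state at $t$, and put $H=k+\frac12(E_b-\hE)$. Expand $Z_j(\hP_{t\theta})$ about $E_b$, and use (\ref{Phi}), (\ref{mod}) and (\ref{cons}). We obtain, modulo $2\pi i$,
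\begin{equation}
H\om_j+2\pi i(\varphi^0_j+t\theta_j-\varphi_j)
=O\Bigl(\frac1N+\frac{|E_b-\hE|^2}{\nu^2N}\Bigr),\qquad j=1,2.\label{key}
\end{equation}
The right side is $O(1)$. Taking real parts and using (\ref{cramer}) gives $|H|\le C\nu$. Since $|k|\le C\nu$, it follows that
\begin{equation}
|E_b-\hE|\le C\nu .\label{energy}
\end{equation}
By Lemma \ref{A1}(e), this bound then holds for every $b$ with $\chi(y,b)\ge m_1$.

\emph{Step 3: continuation.} Let $t_*$ be the supremum of those $t$ for which all regular points of $[0,t]$ are controlled. Let $b$ be the antipode of $y(x(t_*\theta))$ in the metric $\chi$ at $t_*$. For $t$ near $t_*$ we have $\chi(y,b)\ge m_1$. Also $E_b$ is continuous there, even if $t_*$ is not regular.

By Step 2, (\ref{energy}) holds for this $b$ at regular points just before $t_*$, or at $t_*$ itself if $t_*=0$. So $|E_b-\hE|\le2C\nu<\nu\sqrt N$ near $t_*$. Hence $t_*=1$, and every regular point is controlled.

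\emph{Step 4: the phase.} By (\ref{energy}), the right side of (\ref{key}) is $O(1/N)$. Eliminate $H$ between the two equations and use (\ref{omb}). Modulo periods, this gives
\[
\varphi_2\om_1-\varphi_1\om_2=(\varphi_2^0+t\theta_2)\om_1-(\varphi_1^0+t\theta_1)\om_2+O\bigl(L/(\nu N)\bigr).
\]
By Lemma \ref{A3}(a) and (b), $y$ is within $\chi$-distance $CL/N$ of $\Y(\varphi^0+t\theta;P)$, where $P$ is the quartic of the state. By (\ref{energy}) and Lemma \ref{A3}(c), replacing $P$ by $\hP_{t\theta}$ costs another $CL/N$. Now put $t=1$, or let $t\to1$ if $x(\theta)$ is a pole. \quod

\remarks{
\item Since $E_\infty-\hE=y'^2-\hP_\theta(y)$, the second estimate in (a) describes the derivative away from poles.
\item The gap is a concave function on $\Theta$. So in (a) one may take $N=c\min(M(0),M(\theta))$ whenever this is large. On a side of $\Theta$ some $Z_j$ vanishes, and the curve degenerates.
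\item As a check, take $\alpha>0$, $y(0)=y'(0)=0$ and $b=\infty$. Then $\hP_0=\la^4+2\alpha\la$ has three vertical saddle connections, each with $Z_j=2\pi i\alpha/3$. The domain $\Theta$ is a triangle of area $\alpha^2/2$, and $\Y$ has two poles per unit area. When $\alpha$ is a multiple of $3$, $y$ is the rational solution, which has $\alpha^2$ poles filling a curvilinear triangle \cite{bm1}.
\item The theorem says nothing beyond the sides of $\Theta$, or for data with $\N=O(1)$. We have not shown that the logarithm in (c) is necessary.}

\section{Limits of Generic Solutions}
Theorem \ref{main} involves no limit, so it can be specialized in several ways. In this section we take $b=\infty$ in the initial state. Constants may now depend on the compact set in which the scaled data lie.

\subsection{Large Parameter Limit}
Let $w$ solve (\ref{aP2}) with $w(z_0)=\eta$ and $w'(z_0)=\eta'$. Put
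\[
\tau=z_0/\alpha,\qquad \mathcal E=\eta'^2-\eta^4-\tau\eta^2-2\eta,\qquad q(v)=v^4+\tau v^2+2v+\mathcal E .
\]
With $\la=\alpha^{1/3}v$ we have $P_0\,d\la^2=\alpha^2q\,dv^2$.
\begin{defn}
The data $(\tau,\eta,\eta',\arg\alpha)$ are called \emph{nondegenerate} if $q$ has simple roots, and \emph{generic} if $P_0$ is generic.
\end{defn}
Neither condition involves $|\alpha|$. (The word generic in \cite{joshi} corresponds to our nondegenerate.) Generic data form an open set by (F2). They have full measure for each fixed $\tau$ and $\arg\alpha$. Indeed, the exceptional $\mathcal E$ lie on countably many curves $\Re Z_\gamma=0$, with $\partial_EZ_\gamma=\om_\gamma/2\ne0$.

Define the modulated elliptic function by
\[
W(z)=\alpha^{-1/3}\,\Y(\varphi^0+\theta;\hP_\theta),\qquad z=\alpha^{1/3}x(\theta).
\]
\begin{theorem}\label{large}
Let the data range over a compact set of nondegenerate data, and let $|\alpha|$ be large enough. Then
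\[
\sigma(w(z),W(z))\le C/|\alpha|\qquad\text{for }|z-z_0|\le c|\alpha| .
\]
If the compact set consists of generic data, then $W$ is defined on $\mathbb C$. With $\rho=(1+|z/\alpha|)^{1/2}$ it satisfies
\[
\sigma\Bigl(\frac{w(z)}\rho,\frac{W(z)}\rho\Bigr)\le\frac{C\ln(2+|z/\alpha|)}{|\alpha|}\qquad\text{for all }z\in\mathbb C .
\]
\end{theorem}
\pf For $P_0$ we have $\delta_n\asymp|\alpha|^{1/3}$ and $\N\asymp|\alpha|$, and $\chi(y(x_0),\infty)$ is bounded below. So the initial state is appropriate. Passing to $\hP_0$ changes $\mathcal E$ by $O(1/\alpha)$. Hence in the generic case $\hP_0$ is generic, with $M\asymp|\alpha|$. Parts (b) and (c) of Theorem \ref{main} give both estimates in the metric $\chi$.

The roots sum to zero, so they have modulus at most $\delta_4$. To compare the metrics, it is therefore enough to show that $\delta_3\asymp\delta_4\asymp|\alpha|^{1/3}\rho$ for $\hP_\theta$. The lower bound for $\delta_4$ follows from $|x|\le6\delta_4^2$ and $|\alpha|\le2\delta_4^3$. The upper bound is in Lemma \ref{modlem}.

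If $\delta_3/\delta_4$ is small, then $\hP_\theta$ is close, on the scale $\delta_4$, to $(\la-e_*)^3(\la+3e_*)$, whose linear coefficient is $8e_*^3$. In that case $\delta_4^3\le C|\alpha|\le C\N\le C\delta_3^2\delta_4$. So $\delta_3\ge c\delta_4$ in all cases. \quod

\remarks{
\item For generic data and bounded $z_1/\alpha$, (\ref{dx}) shows that $W$ is within $O(1/\alpha)$ of a nondegenerate elliptic function on any bounded disk about $z_1$. By Rouch\'e's theorem, $w$ has a pole within a bounded distance of $z_1$. So generic solutions have no pole-free region on the scale $x\asymp\alpha^{2/3}$.
\item Some hypothesis of genericity is needed for this. The rational solutions in Remark 3 after Theorem \ref{main} have nondegenerate data and a pole-free region.}

\subsection{Unmodulated Solution}
Let $W_0$ solve $W_0''=2W_0^3+\tau W_0+1$ with the same initial values as $w$. For $z_0=0$ this is the elliptic function used in \cite{joshi}.
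\begin{theorem}\label{frozen}
Uniformly on compact sets of nondegenerate data,
\[\sigma(w(z),W_0(z))\le C(1+|z-z_0|^2)/|\alpha| .\]
For any fixed nondegenerate data and any $B>0$,
\[
\liminf_{|\alpha|\to\infty}\ \sup_{|z-z_0|\le B|\alpha|^{1/2}}\sigma(w(z),W_0(z))>0 .
\]
\end{theorem}
\pf Since $\sigma\le1$, we may assume that $|z-z_0|=O(|\alpha|^{1/2})$. Then $|\theta|\le C|z-z_0|$ by (\ref{dx}). By (F4), only finitely many choices of $\gamma_1,\gamma_2$ occur near given data, so we may fix one.

Let $\varpi_j$ be the corresponding periods of $W_0$. By (\ref{leg}), $Z_1/\alpha$ and $Z_2/\alpha$ are local coordinates on the space of scaled quartics. So (\ref{mod}) gives
\[
\alpha^{1/3}\om_j(\hP_\theta)=\varpi_j+\frac{l_j(\theta)}{|\alpha|}+O\Bigl(\frac1{|\alpha|}+\frac{|\theta|^2}{|\alpha|^2}\Bigr),
\]
where $l_j:\mathbb R^2\to\mathbb C$ is linear. Integration of (\ref{dx}) gives
\begin{equation}
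z-z_0=U+\frac{G(\theta)}{|\alpha|}+O\Bigl(\frac{|\theta|}{|\alpha|}\Bigr),\qquad U=\theta_2\varpi_1-\theta_1\varpi_2 ,\label{quad}
\end{equation}
where $G$ is the quadratic form with $dG=l_1\,d\theta_2-l_2\,d\theta_1$. The function $\Y$ is periodic in $\varphi$ and smooth in the coefficients of $P$. Hence Theorem \ref{large} and Lemma \ref{A3}(b) give
\begin{equation}
\sigma\bigl(w(z),W_0(z_0+U)\bigr)\le C(1+|\theta|)/|\alpha| .\label{shift}
\end{equation}
The first assertion follows from (\ref{quad}) and (\ref{shift}).

Next we show that $G\not\equiv0$. Otherwise $l_1=l_2=0$. The $\om_j$ are holomorphic in $(Z_1,Z_2)$, and their differentials would vanish on $i\mathbb R^2$, hence on $\mathbb C^2$. The Weierstrass invariant of the period lattice, $g_2=\mathcal E+\tau^2/12$, would then be stationary in $\mathcal E$, which is false.

Choose $\theta^*$, small in terms of $B$, such that $G(\theta^*)$ is not a period of $W_0$. Let $\theta$ range over $|\alpha|^{1/2}\theta^*+[0,1]^2$. Then $U$ covers a period cell, and $z=z_0+U+G(\theta^*)+o(1)$. By (\ref{shift}), the lower limit is at least $\sup_u\sigma\bigl(W_0(u),W_0(u+G(\theta^*))\bigr)>0$. \quod

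\subsection{Nearly Degenerate Solution}
Let $z_0=0$ and let $\eta$ be bounded. Suppose that $\mathcal E$ lies at a small distance $\Delta$ from one of the three values for which $q$ has a double root. Then $\delta_3\asymp\delta_4\asymp|\alpha|^{1/3}$ and $\N\asymp|\alpha|\Delta$. For $\Delta\ge C/|\alpha|$, Theorem \ref{main}(b) gives
\[
D\le\frac{C\ln(2/\Delta)}{|\alpha|\Delta}\qquad\text{for }|z|\le c|\alpha|\Delta .
\]
The approximation is thus asymptotic as soon as $\Delta\gg\ln|\alpha|/|\alpha|$.

\subsection{Large Energy Limit}
Fix $\alpha$, $x_0$ and $y(x_0)$, and let $E=E_\infty(x_0)$ tend to infinity along a ray. After scaling, $P_0$ tends to $\la^4+E/|E|$. A change of $\arg E$ rotates the finitely many directions of the saddle connections of this quartic. So for all but finitely many rays, $\hP_0$ is eventually generic, with $M\asymp|E|^{3/4}$. Theorem \ref{main}(c) then gives
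\[
D\le C|E|^{-3/4}\ln\bigl(2+|x|\,|E|^{-1/2}\bigr)\qquad\text{for all }x\in\mathbb C .
\]

\appendix
\section{Complete Elliptic Integrals}
The estimates below use only the definitions of Section 2 and the facts (F1)--(F3). The roots of $P$ are denoted by $e_i$. Their distances from $\la$, in increasing order, are $d=d_1\le d_2\le d_3\le d_4$. Since $d_n\ge\delta_n/2$,
\begin{equation}
|P(\la)|\ge d\,\max(d,\delta_2/2)\,\max(d,\delta_3/2)\,\delta_4/2 .\label{low}
\end{equation}
As before, $\mathcal F$ is the set of roots, together with $y$ if a state is given, and $r$ is the Euclidean distance to $\mathcal F$.

\begin{lemma}\label{A1}
\begin{enumerate}
\item[(a)] $\nu d/2\le|P(\la)|^{1/2}\le4\nu\br\la^2/\delta_3$.
\item[(b)] The least flat distance between two roots is $\asymp\N$.
\item[(c)] If $|h|<\nu\N/64$, then $P+h$ has one root within $\delta_2/4$ of each $e_i$. Its $\delta_n,\nu,\N,L,\chi$ differ from those of $P$ by bounded factors.
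\item[(d)] At an appropriate state, $|R|\le C|P|^{1/2}/r$.
\item[(e)] At an appropriate state, $|E_{b'}-E_b|\le C\nu$ whenever $\chi(y,b')\ge m$.
\end{enumerate}
\end{lemma}
\pf (a) The lower bound follows from (\ref{low}). Each root of the chosen triple is within $2\br\la$ of $\la$, and the fourth is within $2\br\la\delta_4/\delta_3$. This gives the upper bound.

(b) A path from $e_i$ to another root crosses the annulus $\delta_2/4\le|\la-e_i|\le\delta_2/2$, where $|P|^{1/2}\ge\nu\delta_2/8$. Conversely, a closest pair has a root in the triple. So $|P|\le2\delta_2^2\nu^2$ on the segment joining that pair.

(c) On $|\la-e_i|=\delta_2/4$ we have $|P|\ge\nu\N/64$, and Rouch\'e's theorem applies. Distances between roots change by factors in $[\frac12,\frac32]$, and $e_*$ moves by $O(\delta_3)$.

(d) Put $a_i=|y-e_i|/|\la-e_i|$. Since $|\la-b|/|y-b|\le\br\la/(m\br y)$, equation (\ref{Om}) gives
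\[
\frac{|R|}{|P|^{1/2}}\le\frac{\br\la}{m\br y}\,\frac{(a_1a_2a_3a_4)^{1/2}}{|\la-y|}.
\]
Every $a_i$ is at most $1+|\la-y|/d$. So it suffices to show that two of them are at most $C\br y/\br\la$. If $\br\la\ge4\br y$, the roots of the triple have $|y-e_i|\le2\br y$ and $|\la-e_i|\ge\br\la/2$, which is enough.

Suppose instead that $\br\la<4\br y$. One of the three roots nearest to $\la$ is in the triple, so $|\la-e_*|\le d_3+\delta_3$. Since $\delta_3\le2d_3$, this gives $\br\la\le4d_3$. The two roots farthest from $\la$ therefore have $a_i\le5+4\br y/\br\la\le24\br y/\br\la$.

(e) Let $\beta'$ correspond to $b'$. Then $E_{b'}-E_b=2p(\beta'-\beta)+(\beta'-\beta)^2$, and
\[
|\beta'-\beta|=\frac{\delta_3\,\chi(b,b')}{2\chi(y,b)\chi(y,b')\br y^2}\le\frac{C\delta_3}{\br y^2}.
\]
Now apply (a) to $p^2=P(y)$, and use $\delta_3^{-2}\le\nu/\N$. \quod

\begin{lemma}\label{A2}
Let $\ell$ be a trajectory of any direction.
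\begin{enumerate}
\item[(a)] $\int_\ell|P|^{-1/2}|d\la|\le CL/\nu$. If $\ell$ is a saddle connection with cycle $\gamma$, then $|\om_\gamma|\le CL/\nu$ and $|\om_\gamma|\le C|Z_\gamma|/(\nu\N)$.
\item[(b)] If $\ell$ is at flat distance at least $s$ from $\mathcal F$, then $r|P|^{1/2}\ge s/4$ on $\ell$, and $\int_\ell r^{-2}|P|^{-1/2}|d\la|\le C/s$.
\item[(c)] The strip cycles of a chamber satisfy $\max_j|Z_j|\asymp\delta_4^3$.
\item[(d)] If $P$ is $\frac1{20}$-transverse in a chart and $|h|\le c\nu\N$, then $P+h$ is $\frac1{40}$-transverse in the same chart.
\end{enumerate}
\end{lemma}
\pf For almost every line $a+tv$, $t\in\mathbb R$, the real polynomial $\Im\bigl(e^{-2i\vartheta}v^2P(a+tv)\bigr)$ has degree four. Its zeros cut the line into at most five arcs transverse to the foliation. By (F1), the line meets $\ell$ at most nine times. Crofton's formula now shows that the part of $\ell$ in any disk has Euclidean length at most $9\pi$ times the radius.

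(a) The part of $\ell$ on which $t\le d<2t$ has length at most $Ct$. By (\ref{low}), it contributes at most
\[\frac C\nu\min\bigl((t/\delta_2)^{1/2},\,1,\,(\delta_3/t)^{1/2}\bigr).\]
Summation over $t=2^n$ gives $CL/\nu$. The part with $d\le\delta_2$ contributes only $C/\nu$. Elsewhere $|P|\ge\nu\N/4$, so $|P|^{-1/2}\le4|P|^{1/2}/(\nu\N)$. Since $|Z_\gamma|\ge c\N$, the last bound follows.

(b) On the segment from $\la$ to the nearest point of $\mathcal F$, each factor of $P$ at most doubles. So $s\le4r|P(\la)|^{1/2}$. Where the nearest point is $a$, we have
\[r|P|^{1/2}\asymp g_a(r):=r\prod_i(r+|a-e_i|)^{1/2}.\]
The part of $\ell$ there with $t\le r<2t$ contributes at most $C/g_a(t)$, and is empty unless $g_a(t)\ge cs$. Since $g_a(2t)\ge2g_a(t)$, the sum over $t=2^n$ is at most $C/s$.

(c) On a segment between two roots $|P|\le\delta_4^4$, so (F1) gives the upper bound. The tree in (F2) joins two roots at distance $\delta_4$. A part of it of length at least $\delta_4/2$ has $d\ge\delta_4/16$. This gives the lower bound.

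(d) While $P+h$ remains in the chart, (a) and Lemma \ref{A1}(c) give $|\partial_h\ln Z_\gamma|\le C/(\nu\N)$ for its strip cycles. For small $c$, each $Z_\gamma$ therefore changes by at most one per cent. By (F3), $P+h$ cannot leave the chart, and it is $\frac1{40}$-transverse. \quod

\begin{lemma}\label{A3}
\begin{enumerate}
\item[(a)] $\chi(Y(u),Y(u'))\le4\nu|u-u'|$. Every nonzero period has modulus at least $c/\nu$, and a period cell has area $\mathcal A\ge cL/\nu^2$.
\item[(b)] At an appropriate state, $(y,p)=(Y,Y')(\varphi_2\om_1-\varphi_1\om_2)$ and $|k|\le C\nu$.
\item[(c)] If $|h|\le\nu\N/128$, then $\chi\bigl(\Y(\varphi;P+h),\Y(\varphi;P)\bigr)\le CL|h|/(\nu\N)$ for all $\varphi$.
\end{enumerate}
\end{lemma}
\pf (a) The first bound follows from Lemma \ref{A1}(a). Take a $\chi$-disk of radius $c$ that contains no root, and a point $u$ that $Y$ maps to its centre. Over this disk $Y$ is an unbranched covering. If $\om\ne0$ were a period with $4\nu|\om|<c$, the segment $[u,u+\om]$ would be a non-closed lift of a loop in the disk, which is impossible.

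Let $e_i$ lie both in a closest pair and in the triple. On $\delta_2\le|\la-e_i|\le3\delta_3$ we have $|P|\le32\nu^2|\la-e_i|^2$. Since $\mathcal A$ is the integral of $2/|P|$ over the plane, the bound on $\mathcal A$ follows.

(b) Cut the compactified curve along the lifts of the two arcs that define $\gamma_1,\gamma_2$. On the remaining disk, $u=\int_{e_0}d\la/\mu$ is single-valued, and odd under $\mu\mapsto-\mu$. The bilinear relation gives
\[
\om_1\oint_{\gamma_2}\Omega-\om_2\oint_{\gamma_1}\Omega=2\pi i\sum\operatorname{Res}(u\Omega)=-2\pi i\,u(y,p),
\]
because the contributions of the two points at infinity cancel. By (\ref{Phi}), this is the first assertion. If $y$ lies on one of the arcs, it follows by continuity.

Write the period lattice as $\om(\mathbb Z+\mathsf t\mathbb Z)$, where $\om$ is a shortest period and $\Im\mathsf t\ge\sqrt3/2$. Put $s=u/\om$, and let $\vartheta_{11}$ be Jacobi's odd theta function. The real function
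\[K(u)=\ln|\vartheta_{11}(s,\mathsf t)|-\pi(\Im s)^2/\Im\mathsf t\]
is doubly periodic. For $|\Im s|\le\Im\mathsf t/2$,
\[
2\om\,\partial_uK=\pi\cot\pi s+4\pi\sum_{n\ge1}\frac{\sin2\pi ns}{e^{-2\pi in\mathsf t}-1}+2\pi i\,\frac{\Im s}{\Im\mathsf t}.
\]
Hence $|\partial_uK|\le C\nu$ at points whose distance from the lattice is at least $c/\nu$.

Let $u_*$ correspond to $(y,-p)$, and $\pm u_\infty$ to the points at infinity. The differential
\[
\partial_u\bigl(2K(u-u_*)-K(u-u_\infty)-K(u+u_\infty)\bigr)\,du
\]
is meromorphic, has the poles and residues of $\Omega$, and has imaginary periods. So it equals $\Omega-k\,du$.

Evaluate this identity at a point where $\la=Y(u)$ has $\chi$-distance at least $c$ from $\mathcal F$ and from $\infty$. By (a), the three derivatives of $K$ are $O(\nu)$. Also $\br\la\le C\delta_3$ and $r\ge c\delta_3$ there, so Lemma \ref{A1} gives $|\Omega/du|\le C|P|^{1/2}/r\le C\nu$. Thus $|k|\le C\nu$.

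(c) By continuity we may assume that $2\varphi\notin\mathbb Z^2$, so that $\Y(\varphi;P+h)$ is never a root. Label the triple so that $|e_1-e_3|=\delta_3$ at $h=0$. On the disk $|h|<\varrho=\nu\N/64$, consider the holomorphic functions
\[
g=\frac{\Y-e_1}{\Y-e_3},\qquad g_*=\frac{e_2-e_1}{e_2-e_3}.
\]
Both $g_*$ and $g/g_*$ omit $0$ and $1$. By Landau's theorem in its sharp form \cite{hem}, any such function $f$ satisfies
\[|f'|\le C\varrho^{-1}|f|\bigl(1+\bigl|\ln|f|\bigr|\bigr)\qquad\text{for }|h|\le\varrho/2 .\]
Since $\bigl|\ln|g_*|\bigr|\le CL$, we get $|g'/g|\le C\varrho^{-1}\bigl(L+\bigl|\ln|g|\bigr|\bigr)$. Hence $|g'|/(1+|g|^2)\le CL/\varrho$.

Finally, the M\"obius map taking $g$ to $(\Y-e_*)/\delta_3$ has bounded coefficients, and its determinant is bounded below. By Lemma \ref{A1}(c) and Schwarz's lemma, its coefficients change by $O(|h|/\varrho)$. This proves (c). \quod

\end{document}
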